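\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.7]{geometry}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\Xt{\widetilde{X}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}

\title{Fundamental groups of smoothings of complex surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the groups which occur as fundamental groups of Milnor fibers of complex surface singularities. Every finitely presented group occurs for a non-isolated binomial singularity in $\C^3$, and also for an isolated singularity in $\C^{10}$. For normal singularities one gets exactly those with finite abelianization. We also prove a uniform version of a theorem of Kapovich and Kollár: every finitely presented group is the fundamental group of the link of a normal isolated threefold singularity in $\C^{10}$.
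\end{abstract}

\section{Introduction}

The first general theorems on the topology of smoothings were connectivity theorems. Milnor \cite{Mil68} showed that the nearby fiber of an isolated hypersurface singularity is homotopy equivalent to a bouquet of spheres of middle dimension, and Hamm \cite{Ham71} extended this to isolated complete intersections. For surfaces, these Milnor fibers are thus simply connected.

Simple connectivity is lost outside this class. One of the smoothings of the cone over the rational normal quartic found by Pinkham \cite{Pin74} has as its fiber the complement of a conic in $\PP^2$, whose fundamental group is $\Z/2\Z$. Further examples appear in the work of Wahl \cite{Wah81} and of Looijenga and Wahl \cite{LW86}. What survives is a theorem of Greuel and Steenbrink \cite{GS83}, conjectured by Wahl: the Milnor fibers of a \textbf{normal} surface singularity have vanishing first Betti number. Van Straten \cite{vS17} proved an analogue for weakly normal singularities. For isolated singularities which are not normal the first Betti number can be positive, and Popescu-Pampu \cite{PP15} put forward the problem of understanding the topology of their smoothings.

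\bigskip

These results lead to the following question. \emph{Which groups are fundamental groups of Milnor fibers of surface singularities, and how large must the embedding dimension be in order to realize them?}

Two neighbouring realization problems have been solved. Akhmedov and Ozbagci \cite{AO18} obtained every finitely presented group as the fundamental group of a \textbf{Stein filling} of the link of a surface singularity. Milnor fibers are however very special among Stein fillings, see Baykur, Némethi and Plamenevskaya \cite{BNP24}. Kapovich and Kollár \cite{KK14}, following work of Simpson \cite{Sim11} on singular projective varieties, obtained every finitely presented group as the fundamental group of the \textbf{link} of an isolated threefold singularity. Kollár \cite{Kol13} then showed that isolated Cohen--Macaulay singularities of dimension at least $3$ give exactly the groups with finite abelianization. These singularities are produced by contracting a divisor, and the construction gives no bound independent of the group on their embedding dimension. Through the local Lefschetz theorem, their hypersurface sections provide Milnor fibers whose fundamental groups have a prescribed \emph{quotient}.

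Our answer to the question is the following, see Theorem \ref{thm main}.

\begin{theo}
Let $G$ be a finitely presented group.
\begin{enumerate}
\item For every large enough $n$, the reduced surface singularity
$$V_n=\{y^n=(x^mz)^n\}\subset(\C^3,0),\qquad m=\tbinom n3,$$
has a smoothing whose Milnor fiber has fundamental group $G$.
\item There are a normal isolated threefold singularity $(X,0)\subset(\C^{10},0)$ and a function $f$ on it, smoothing a reduced isolated surface singularity, such that the link of $X$ and the Milnor fiber of $f$ both have fundamental group $G$.
\item $G$ is the fundamental group of a Milnor fiber of a normal surface singularity if and only if its abelianization is finite. The singularity can then be chosen Gorenstein.
\end{enumerate}
\end{theo}

By the first point, any finite list of finitely presented groups is realized by the smoothings of one binomial surface. The total spaces of these smoothings are singular hypersurfaces of $\C^4$. The second point makes the theorem of Kapovich and Kollár uniform. Its proof does not use that theorem, and $X$ is defined by three explicit equations in $\C^7$ and a torus quotient. The third point is the converse of the theorem of Greuel and Steenbrink. It takes Kollár's theorem as input, and what we add there is the passage from the link to the Milnor fiber of a Gorenstein surface.

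The three constructions follow one plan. We first realize $G$ by a Milnor fiber of higher dimension, whose homotopy type can be read off its equation. We then come down to dimension $2$ with Lê's attaching theorem. Section \ref{sec reduction} explains this reduction, and Sections \ref{sec hypersurface}, \ref{sec threefold} and \ref{sec gorenstein} contain the constructions.

\tableofcontents

\section{Background material}

We fix here the vocabulary and recall the published results on which the proofs rely.

\subsection{Smoothings and their Milnor fibers}

A germ and a small representative of it are denoted by the same letter. We write $V(f)$ for the zero set of a function or of a map $f$.

\begin{defn}
Let $f\colon(Y,0)\to(\C,0)$ be a holomorphic function on a germ of complex space. The pair $(Y,f)$ is \textbf{admissible of dimension $d$} if $Y\setminus V(f)$ is smooth of pure dimension $d$.

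A \textbf{smoothing} of a reduced surface germ $(V,0)$ is an admissible pair $(X,f)$ of dimension $3$ such that $f$ is not a zero divisor and $\OO_{X,0}/(f)\simeq\OO_{V,0}$.
\end{defn}

\begin{defn}
A \textbf{gauge} on $(Y,0)$ is a continuous subanalytic function $\rho\colon Y\to\R_+$ which vanishes only at $0$. Set $Y_\eps:=\{\rho\leqslant\eps\}$. The \textbf{Milnor fiber} of an admissible pair is
$$F(Y,f):=Y_\eps\cap f^{-1}(\delta),\qquad 0<\delta\ll\eps\ll1.$$
\end{defn}

When $\rho$ is a Euclidean norm, this is the usual Milnor fiber, a compact manifold with boundary \cite{Ham71,Le77}. We need the following standard forms and consequences of Hardt's triviality theorem, see \cite{Har80}, \cite[Chapter 9]{vdD98} and \cite{Dur83}.

\begin{prop}\label{prop tame}
\hfill
\begin{enumerate}
\item The parameter space of a semialgebraic family of sets has a finite semialgebraic partition such that the homeomorphism type is constant over each piece.
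\item Let $\varphi\geqslant0$ be a continuous subanalytic function on a compact subanalytic set. For small $\eta>0$, the inclusions $\{\varphi=0\}\subset\{\varphi\leqslant\eta\}$ and $\{\varphi\geqslant\eta\}\subset\{\varphi>0\}$ are homotopy equivalences.
\item The homotopy type of $F(Y,f)$ does not depend on the gauge.
\end{enumerate}
\end{prop}

Let us recall the reason for the last point. For small $\eps'<\eps$, and $\delta$ small with respect to $\eps'$, the inclusion between the two corresponding fibers is a homotopy equivalence, by Hardt's theorem for the map $(\rho,f)$. The neighbourhoods defined by two gauges are nested in one another, and the claim follows.

\begin{theorem}\label{thm Le}
\emph{(Lê's attaching theorem.)} Let $(Y,f)$ be admissible of dimension $d\geqslant2$, with $(Y,0)\subset(\C^N,0)$, and let $H$ be a generic hyperplane through $0$. Then $(Y\cap H,f)$ is admissible of dimension $d-1$. Up to homotopy, $F(Y,f)$ is obtained from $F(Y\cap H,f)$ by attaching cells of real dimension $d-1$.
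\end{theorem}

This comes from \cite{Le73,Le77}. See \cite{LNS25} for a recent and more general treatment. Since our spaces $Y$ are very singular along $V(f)$, we recall the argument in Appendix \ref{appendix Le}.

The next two results are used only for the third point of the main theorem.

\begin{theorem}\label{thm GS}
\emph{(Greuel and Steenbrink, \cite{GS83}.)} The Milnor fiber of a smoothing of a normal surface singularity is connected, and its first Betti number is zero.
\end{theorem}

\begin{theorem}\label{thm Kollar}
\emph{(Kollár, \cite[Theorem 4]{Kol13}.)} A finitely presented group with finite abelianization is the fundamental group of the link of an isolated Cohen--Macaulay singularity of dimension at least $3$.
\end{theorem}

\subsection{Complexes with complete $1$-skeleton}

\begin{defn}
A \textbf{model of size $n$} of a group $G$ is a $2$-dimensional simplicial complex $K$ with vertices $1,\dots,n$, where $n\geqslant4$, such that every pair of vertices is an edge, every vertex lies in a triangle, and $\pi_1(K)\simeq G$.
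\end{defn}

Note that a model has at least two triangles.

\begin{lemma}\label{lemma model}
A finitely presented group has a model of size $n$ for every large enough $n$.
\end{lemma}

\begin{proof}
Take a finite connected simplicial complex of dimension $1$ or $2$ with the given fundamental group. Gluing along an edge a triangle whose third vertex is new preserves the homotopy type. Such moves put every vertex in a triangle, and bring the number of vertices to any large $n$. If the $1$-skeleton is not complete, there are edges $\{i,j\}$ and $\{j,k\}$ such that $\{i,k\}$ is missing. Adding this edge together with the triangle $\{i,j,k\}$ again preserves the homotopy type. Repeat until no edge is missing.
\end{proof}

Models will appear as nerves, through the following case of the nerve theorem.

\begin{lemma}\label{lemma nerve}
\emph{(See \cite[Theorem 6]{Bjo03}.)} Let $Z$ be a polyhedron covered by finitely many simply connected subpolyhedra $Z_i$, such that every $Z_i\cap Z_j$ is nonempty and connected. Then $Z$ and the nerve of the covering have isomorphic fundamental groups.
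\end{lemma}

\section{From links to Milnor fibers of surfaces}\label{sec reduction}

This section shows that it is enough to realize a group by a Milnor fiber of any dimension at least $2$, or by the link of a normal isolated threefold singularity.

A \textbf{generic linear section} will mean the intersection with a linear space $\Lambda$ obtained by choosing successive generic hyperplanes through $0$. Finitely many generic conditions may be added at each step. In particular, each hyperplane lowers by one the dimension of a given positive-dimensional germ. By Bertini's theorem, it is also transverse to the smooth locus of that germ in a punctured neighbourhood of $0$.

\begin{cor}\label{cor section}
Let $(Y,f)$ be admissible of dimension $d\geqslant3$, with connected Milnor fiber. A generic linear section of codimension $d-3$ is admissible of dimension $3$. Its Milnor fiber is connected and has the same fundamental group as $F(Y,f)$.
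\end{cor}

\begin{proof}
Apply Theorem \ref{thm Le} in dimensions $d,d-1,\dots,4$. All the attached cells have dimension at least $3$.
\end{proof}

For smooth $Y$, the next construction is due to Fernández de Bobadilla \cite{FdB11}.

\begin{lemma}\label{lemma complement}
Let $g=(g_1,\dots,g_N)\colon(Y,0)\to(\C^N,0)$ be holomorphic, with $Y\setminus V(g)$ smooth of pure dimension. On $Y\times\C^N$, set
$$\Phi(p,a):=a_1g_1(p)+\dots+a_Ng_N(p).$$
Then $(Y\times\C^N,\Phi)$ is admissible, and its Milnor fiber is homotopy equivalent to $Y_\eps\setminus V(g)$. Moreover, the complex space defined by $\Phi=0$ is smooth outside $V(g)\times\C^N$.
\end{lemma}

\begin{proof}
Where $g\neq0$, the space $Y\times\C^N$ is smooth and $\partial\Phi/\partial a=g$ does not vanish. This gives the first and the last assertions.

Use the gauge $\max(\rho(p),\|a\|)$. By the Cauchy--Schwarz inequality, the projection of the Milnor fiber to $Y$ has image $Y_\eps\cap\{\|g\|\geqslant\delta/\eps\}$. Its fibers are convex, and $a=\delta\,\overline{g(p)}/\|g(p)\|^2$ is a continuous section. The Milnor fiber therefore retracts by deformation onto a copy of this image. We conclude by Proposition \ref{prop tame}(2).
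\end{proof}

\begin{prop}\label{prop quadric}
Let $(X,0)\subset(\C^N,0)$ be a normal isolated threefold singularity with link $L$. There is a quadratic form $Q$ on $\C^N$ such that $(X,Q)$ is a smoothing of a reduced isolated surface singularity, with connected Milnor fiber and
$$\pi_1(F(X,Q))\simeq\pi_1(L).$$
\end{prop}

\begin{proof}
Apply Lemma \ref{lemma complement} to the inclusion $g\colon X\to\C^N$. The Milnor fiber of $\Phi=\sum a_ip_i$ is homotopy equivalent to $X_\eps\setminus\{0\}$, hence to the connected manifold $L$.

Cut by a generic linear space $\Lambda\subset\C^N\times\C^N$ of codimension $N$. It meets $\{0\}\times\C^N$ only at the origin, so it is the graph of a linear map $a=a(p)$. The section is thus isomorphic to $X$, and $\Phi$ becomes the quadratic form $Q=\sum a_i(p)p_i$. Corollary \ref{cor section} gives the assertions on the Milnor fiber.

By Bertini's theorem, the complex space $V\subset X$ defined by $Q$ is a smooth surface outside $0$. As $X$ is normal, $Q$ is not a zero divisor and $V$ has positive depth at $0$. Hence $V$ is reduced.
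\end{proof}

\section{Smoothings of the surface $V_n$}\label{sec hypersurface}

Fix a model $K$ of size $n$ of the group $G$, and set $m:=\binom n3$. We first build an affine surface $A\subset\C^3$ with fundamental group $G$. We then realize a thin tube around $A$ as a Milnor fiber.

\subsection{The affine surface $A$}

The nerve of $n$ generic planes of $\C^3$ contains every triangle. We will modify the planes so as to send to infinity the triple points which do not correspond to triangles of $K$.

\begin{nota}
Let $\alpha_1,\dots,\alpha_n$ be the $n$-th roots of unity. For $i<j$ and for $i<j<k$, define linear forms on $\C^n$ by
$$D_{\{i,j\}}(b):=b_i-b_j,\qquad
D_{\{i,j,k\}}(b):=\det\begin{pmatrix}1&\alpha_i&b_i\\1&\alpha_j&b_j\\1&\alpha_k&b_k\end{pmatrix}.$$
\end{nota}

The variables which appear in $D_\sigma$ are exactly those indexed by $\sigma$. These forms are therefore nonzero and pairwise non-proportional. Choose $\beta\in\C^n$ at which none of them vanishes, and then $\gamma\in\C^n$ such that the numbers
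$$x_\sigma:=-D_\sigma(\gamma)/D_\sigma(\beta)$$
are pairwise distinct. Thus $x_\sigma$ is the only root of $x\mapsto D_\sigma(\beta x+\gamma)$. At most $m$ of the sets $\sigma$ are missing from $K$, so there is a monic polynomial $h$ of degree $m$ with
\begin{equation}\label{eq h}
h(x_\sigma)=0\iff\sigma\notin K.
\end{equation}

\begin{defn}
Let $A:=A_1\cup\dots\cup A_n\subset\C^3$, where
$$A_i:=\{y=\alpha_i\,h(x)\,z+\beta_ix+\gamma_i\}.$$
\end{defn}

\begin{lemma}\label{lemma A}
The surface $A$ is connected and $\pi_1(A)\simeq G$.
\end{lemma}

\begin{proof}
Each $A_i$ is a graph over $\C^2$, hence contractible. The curve $A_i\cap A_j$ is given in the coordinates $(x,z)$ by
$$(\alpha_i-\alpha_j)\,h(x)\,z+D_{\{i,j\}}(\beta x+\gamma)=0.$$
A solution with $h(x)=0$ would have $x=x_{\{i,j\}}$. This is excluded by \eqref{eq h}, because $\{i,j\}\in K$. So the coordinate $x$ identifies $A_i\cap A_j$ with $\C\setminus h^{-1}(0)$, which is connected.

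Let $\tau$ have three elements, and fix $x$ with $h(x)\neq0$. The surfaces $A_i$, $i\in\tau$, cut out three lines with distinct slopes in the $(z,y)$-plane. These lines are concurrent if and only if $D_\tau(\beta x+\gamma)=0$, that is, $x=x_\tau$. By \eqref{eq h}, the three surfaces meet if and only if $\tau\in K$. Four surfaces never meet, since the $x_\tau$ are distinct.

The nerve of the covering is therefore $K$. Triangulate $A$ compatibly with the $A_i$ and apply Lemma \ref{lemma nerve}.
\end{proof}

\subsection{The variety $Y_k$}

Give the variables $x,y,z,t$ the weights $1,m+1,1,1$. The polynomial
$$g(x,y,z,t):=\prod_{i=1}^n\Big(y-\alpha_i\,t^mh(x/t)\,z-t^m(\beta_ix+\gamma_it)\Big)$$
is weighted homogeneous of degree $e:=n(m+1)$. The equation $g(x,y,z,1)=0$ defines $A$. Since $h$ is monic,
\begin{equation}\label{eq special fiber}
g(x,y,z,0)=\prod_{i=1}^n(y-\alpha_ix^mz)=y^n-(x^mz)^n.
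\end{equation}
Set $r:=\max(|x|,|y|^{1/(m+1)},|z|)$, and consider the compact semialgebraic sets
$$T(R,\eta):=\{(x,y,z)\in\C^3,\ r\leqslant R,\ |g(x,y,z,1)|\leqslant\eta\}.$$

\begin{lemma}\label{lemma tube}
There are $R_0>0$ and a positive integer $\kappa$ such that $T(R,\eta)$ is homotopy equivalent to $A$ whenever $R\geqslant R_0$ and $0<\eta\leqslant R^{-\kappa}$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop tame}(1) to the family $T(R,\eta)$. The boundaries of the pieces lie in a real algebraic curve of the $(R,\eta)$-plane. On each branch of this curve along which $R\to\infty$ and $\eta>0$, the function $\eta$ is bounded below by a power of $R$. Hence a single piece contains a region $\{R\geqslant R_0,\ 0<\eta\leqslant R^{-\kappa}\}$, and it is enough to treat one point of this region.

Take $R\geqslant R_0$ so large that the proper function $r_{|A}$ is a trivial fibration over $[R,\infty)$. Then $T(R,0)$ is a deformation retract of $A$. For this $R$ and for small $\eta$, the inclusion $T(R,0)\subset T(R,\eta)$ is a homotopy equivalence, by Proposition \ref{prop tame}(2).
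\end{proof}

\begin{defn}
For an integer $k\geqslant e+\kappa$, let $Y_k$ be the germ at $0$ of the hypersurface
$$\{g(x,y,z,t)=t^ka\}\subset\C^5_{x,y,z,t,a}.$$
\end{defn}

\begin{prop}\label{prop hypersurface}
For $k\geqslant e+\kappa$ and for a generic linear form $\ell$ on $\C^4$, the function $t$ on
$$X=\{g(x,y,z,t)=t^k\,\ell(x,y,z,t)\}\subset(\C^4,0)$$
is a smoothing of $V_n$. Its Milnor fiber is connected and has fundamental group $G$.
\end{prop}

\begin{proof}
Where $t\neq0$, the variety $Y_k$ is the graph of $g/t^k$. So $(Y_k,t)$ is admissible of dimension $4$. Compute its Milnor fiber with the gauge $\max(r,|t|,|a|)$. Forgetting $a$ identifies it with
$$\{(x,y,z),\ r\leqslant\eps,\ |g(x,y,z,\delta)|\leqslant\eps\delta^k\}.$$
By weighted homogeneity, this set is the image of $T(\eps/\delta,\,\eps\delta^{k-e})$ under the map $(x,y,z)\mapsto(\delta x,\delta^{m+1}y,\delta z)$. For $\delta\ll\eps\leqslant1$ we have
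$$\eps/\delta\geqslant R_0\qquad\text{and}\qquad\eps\delta^{k-e}\leqslant\delta^\kappa\leqslant(\eps/\delta)^{-\kappa}.$$
By Lemma \ref{lemma tube}, $F(Y_k,t)$ is homotopy equivalent to $A$.

A generic hyperplane through the origin of $\C^5$ has an equation $a=\ell(x,y,z,t)$, and it cuts out $X$ on $Y_k$. By Corollary \ref{cor section} and Lemma \ref{lemma A}, the pair $(X,t)$ is admissible of dimension $3$, and its Milnor fiber is connected with fundamental group $G$. Finally, \eqref{eq special fiber} shows that $t$ is not a zero divisor on $X$ and that it defines the reduced surface $V_n$.
\end{proof}

\section{A normal threefold in $\C^{10}$}\label{sec threefold}

We keep the model $K$. We now build a union of planes $Z\subset\PP^4$ with fundamental group $G$, and we make it the exceptional divisor of a modification of a threefold singularity. It is essential that $Z$ is cut out by only three equations: this is what will give normality without adding coordinates.

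\subsection{The configuration of planes $Z$}

\begin{nota}
Let $x=(x_1,\dots,x_5)$ be homogeneous coordinates on $\PP^4$. Choose linear forms $\ell_1,\dots,\ell_n$ in $x_1,x_2,x_3$, any three of which are independent. In this section, $\tau$ and $\sigma$ range over the triangles of $K$. Choose pairwise distinct numbers $c_\tau\in\C$, and set $e_\tau:=x_4-c_\tau x_5$. Define
$$q_1:=\prod_\tau e_\tau,\qquad q_2:=\prod_{i=1}^n\ell_i,\qquad
q_3:=\sum_\tau\Big(\prod_{i\in\tau}\ell_i\Big)\Big(\prod_{\sigma\neq\tau}e_\sigma\Big).$$
Let $Z\subset\PP^4$ be the zero set of $q=(q_1,q_2,q_3)$. For $i\in\tau$, let $P_{\tau,i}$ be the plane $\{e_\tau=\ell_i=0\}$. Let $P^\circ_{\tau,i}$ be its dense open subset on which none of the other forms $e_\sigma,\ell_j$ vanishes.
\end{nota}

\begin{lemma}\label{lemma Z}
The set $Z$ is the union of the planes $P_{\tau,i}$. It is connected and $\pi_1(Z)\simeq G$.
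\end{lemma}

\begin{proof}
Let $p$ be a zero of $q_1$. Suppose that exactly one form $e_\tau$ vanishes at $p$. Then $q_3(p)=0$ if and only if $\ell_i(p)=0$ for some $i\in\tau$, and in that case $q_2(p)=0$. Suppose now that two of the forms $e_\tau$ vanish at $p$. Then all of them do, and $q_3(p)=0$. So $p\in Z$ if and only if some $\ell_i$ vanishes at $p$. As every vertex lies in a triangle, the first assertion follows.

Cover $Z$ by the sets $Z_i:=\bigcup_{\tau\ni i}P_{\tau,i}$. The planes of $Z_i$ meet pairwise along the same line $\{x_4=x_5=\ell_i=0\}$, so $Z_i$ is simply connected. For $i\neq j$, the set $Z_i\cap Z_j$ is the union of the point $\{x_4=x_5=\ell_i=\ell_j=0\}$ and of the lines $P_{\tau,i}\cap P_{\tau,j}$, for $\tau\supset\{i,j\}$. All these lines pass through that point, so $Z_i\cap Z_j$ is connected.

Three distinct sets $Z_i$ can meet only on the line $\{x_1=x_2=x_3=0\}$. The points of $Z_i$ on this line are the points $(0:0:0:c_\tau:1)$ with $\tau\ni i$. The nerve of the covering is therefore $K$, and Lemma \ref{lemma nerve} applies.
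\end{proof}

\begin{lemma}\label{lemma rank}
For $c=1,2,3$, the set of points of $Z$ at which $dq$ has rank $3-c$ has dimension at most $3-c$.
\end{lemma}

\begin{proof}
The case $c=1$ is clear. Near $P^\circ_{\tau,i}$, the functions $q_1$ and $q_2$ are equal to $e_\tau$ and $\ell_i$ up to units, so their differentials are independent. The complement in $Z$ of the sets $P^\circ_{\tau,i}$ is a curve, which gives the case $c=2$. If $dq_1=dq_2=0$ at a point of $Z$, then two of the $e_\tau$ and two of the $\ell_i$ vanish there. This leaves finitely many points.
\end{proof}

\subsection{The varieties $\Xt$ and $X$}

As in \cite{KK14,Kol13}, we perturb the equations of $Z$ inside the total space of a negative bundle. Let $H=(h_{ij})$ be a generic $3\times2$ matrix of homogeneous polynomials in $x$, with $\deg h_{ij}=\deg q_i+1$.

\begin{defn}
Let $W\subset\C^5_x\times\C^2_y$ be the scheme defined by
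\begin{equation}\label{eq W}
q_i(x)=h_{i1}(x)\,y_1+h_{i2}(x)\,y_2,\qquad i=1,2,3.
\end{equation}
It is invariant under the action $\lambda\cdot(x,y)=(\lambda x,\lambda^{-1}y)$ of $\C^*$. Set
$$X:=\operatorname{Spec}\C[W]^{\C^*},\qquad\Xt:=\big(W\setminus\{x=0\}\big)/\C^*.$$
\end{defn}

The algebra $\C[W]^{\C^*}$ is a quotient of $\C[x,y]^{\C^*}$, which is generated by the ten products $x_iy_j$. These products embed $X$ in $\C^{10}$. The space $\Xt$ lies in the total space of $\OO_{\PP^4}(-1)^{\oplus2}$, and it meets the zero section $\{y=0\}$ along $Z$. The products $x_iy_j$ define a proper map from this total space to $\C^{10}$, which contracts the zero section and is an embedding elsewhere. By restriction we get a proper map
$$\pi\colon(\Xt,Z)\to(X,0),$$
which induces an isomorphism $\Xt\setminus Z\simeq X\setminus\{0\}$.

\begin{lemma}\label{lemma isolated}
The space $\Xt$ is a local complete intersection of pure dimension $3$. It has finitely many singular points, all of them on $Z$.
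\end{lemma}

\begin{proof}
For fixed $x\neq0$ and $y\neq0$, the affine map $H\mapsto q(x)-H(x)y\in\C^3$ is onto. By generic smoothness, $\Xt\setminus Z$ is smooth of pure dimension $3$ for generic $H$. Now $\Xt$ is given by three equations in a smooth space of dimension $6$, so none of its components lies in the surface $Z$. This proves the first assertion.

A point $p\in Z$ is singular on $\Xt$ if and only if the matrix $\big(dq(p)\mid H(p)\big)$ has rank less than $3$. Let $c$ be the dimension of the cokernel of $dq(p)$. The condition says that the map $\C^2\to\operatorname{coker}dq(p)$ induced by $H(p)$ is not onto. This never happens for $c=0$. For $c=1,2,3$, it is a condition of codimension $3-c$ on $H$, since $H(p)$ can be prescribed arbitrarily.

By Lemma \ref{lemma rank}, the set of pairs $(p,H)$ with $p$ singular has dimension at most that of the space of matrices $H$. Its fiber over a generic $H$ is thus finite.
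\end{proof}

\begin{lemma}\label{lemma normal}
The germ $(X,0)\subset(\C^{10},0)$ is a normal isolated threefold singularity.
\end{lemma}

\begin{proof}
Outside the plane $\{x=0\}$, the scheme $W$ is a principal $\C^*$-bundle over $\Xt$. That plane has dimension $2$, whereas every component of $W$ has dimension at least $4$. By Lemma \ref{lemma isolated}, $W$ is a complete intersection of dimension $4$. Its singular locus is contained in the union of $\{x=0\}$ and of finitely many orbits, so it has codimension at least $2$.

By Serre's criterion, $W$ is normal. Hence so is its quotient $X$. Finally, $X\setminus\{0\}\simeq\Xt\setminus Z$ is smooth of dimension $3$, and $0$ lies in its closure.
\end{proof}

\subsection{The link of $X$}

It remains to compare a neighbourhood of $Z$ in $\Xt$ with the complement of $Z$ in it. As in \cite{KK14}, the loops around the components of $Z$ are killed by ordinary double points.

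\begin{lemma}\label{lemma node}
For generic $H$, each $P^\circ_{\tau,i}$ contains a point at which the pair $(\Xt,Z)$ is analytically isomorphic to
$$\big(\{\phi_1y_1+\phi_2y_2=0\},\ \{y_1=y_2=0\}\big)\subset(\C^4_{\phi,y},0).$$
\end{lemma}

\begin{proof}
Write $P^\circ:=P^\circ_{\tau,i}$, and work in the chart $x_5=1$, which contains $P^\circ$. On the affine open set where the other forms $e_\sigma,\ell_j$ do not vanish, $Z$ coincides with $P^\circ$, and $q_1,q_2$ generate its ideal. So $q_3=B_1q_1+B_2q_2$ there, with $B_1,B_2$ regular and independent of $H$. Set
$$\phi_j:=B_1h_{1j}+B_2h_{2j}-h_{3j},\qquad j=1,2.$$

Consider the set of matrices $H$ for which the map $(\phi_1,\phi_2)\colon P^\circ\to\C^2$ has a nondegenerate zero. It is constructible, and open in the Euclidean topology. It is also nonempty, because the $1$-jets of $h_{31}$ and $h_{32}$ at a point can be prescribed. So it contains the generic $H$. Let $p$ be such a zero.

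The first two equations of \eqref{eq W} define near $(p,0)$ a smooth fourfold $M$. The map $(y_1,y_2)$ is a submersion on $M$, with zero set $P^\circ$. By the choice of $p$, the functions $\phi_1,\phi_2,y_1,y_2$ are local coordinates on $M$. On $M$, the third equation reads
$$0=q_3-h_{31}y_1-h_{32}y_2=\phi_1y_1+\phi_2y_2.\qedhere$$
\end{proof}

\begin{prop}\label{prop link}
The link $L$ of $(X,0)$ has fundamental group $G$.
\end{prop}

\begin{proof}
Let $U:=\pi^{-1}(X_\eps)$, for the Euclidean gauge and a small $\eps$. Then $U\setminus Z$ is homotopy equivalent to $L$. By Proposition \ref{prop tame}(2), $U$ is homotopy equivalent to $Z$. So $U$ is connected and $\pi_1(U)\simeq G$, by Lemma \ref{lemma Z}.

Let $U^\circ$ be the complement in $U$ of the singular points of $\Xt$. By Lemma \ref{lemma isolated}, these are finitely many isolated complete intersection singularities of dimension $3$. Their links are connected and simply connected \cite{Ham71}. By van Kampen's theorem, the manifold $U^\circ$ is connected and $\pi_1(U^\circ)\simeq\pi_1(U)$.

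Now $U\setminus Z$ is the complement of a hypersurface in $U^\circ$. The morphism $\pi_1(U\setminus Z)\to\pi_1(U^\circ)$ is therefore onto, and its kernel is normally generated by one meridian of each component $P_{\tau,i}$. Choose this meridian near the point given by Lemma \ref{lemma node}. It then lies in a subset of $U\setminus Z$ of the form
$$\{\phi_1y_1+\phi_2y_2=0,\ \|\phi\|<\eta,\ 0<\|y\|<\eta\}.$$
Contracting $\phi$ to $0$ retracts this set onto a punctured ball of $\C^2$, which is simply connected. All the meridians are thus trivial, and $\pi_1(L)\simeq\pi_1(U^\circ)\simeq G$.
\end{proof}

\section{A Gorenstein double cover}\label{sec gorenstein}

We now treat normal surfaces. Let $(S,0)\subset(\C^N_p,0)$ be an isolated Cohen--Macaulay singularity of dimension $d\geqslant3$, whose link has fundamental group $G$. We replace $S$ by a larger Gorenstein germ, and we apply Section \ref{sec reduction} to that germ. The construction is a standard deformation of the trivial extension by the canonical module, which goes back to Reiten \cite{Rei72}. For the commutative algebra we refer to \cite[Section 3.3]{BH93}.

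Let $\omega$ be the canonical module of $\OO_{S,0}$. It is maximal Cohen--Macaulay of rank one, and invertible outside $0$. Choose generators $w_1,\dots,w_u$ of $\omega$, and generators $s_1,\dots,s_v$ of $\Hom(\operatorname{Sym}^2\omega,\OO_{S,0})$. Let $R$ be the local ring of $S\times\C^v_b$ at the origin. Its canonical module is $\omega_R=\omega\otimes R$.

\begin{defn}
Let $Y$ be the germ whose local ring is the $R$-algebra $R\oplus\omega_R$, where the product of two elements of $\omega_R$ is
$$w\cdot w':=\sum_{j=1}^v b_j\,s_j(ww')\in R.$$
We embed $Y$ in $\C^N\times\C^u\times\C^v$ by the coordinates $(p,w,b)$.
\end{defn}

This product is associative because $\omega_R$ is torsion free of rank one. The algebra is local because $\omega_R\cdot\omega_R$ lies in the maximal ideal of $R$.

\begin{lemma}\label{lemma cover}
The germ $Y$ is Gorenstein. It is smooth outside the subset $\{p=0\}$, which has codimension $d$. The set $Y_\eps\setminus\{p=0\}$ is homotopy equivalent to the link of $S$.
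\end{lemma}

\begin{proof}
The ring $\OO_{Y,0}$ is a maximal Cohen--Macaulay $R$-module. So it is Cohen--Macaulay, with canonical module
$$\Hom_R(\OO_{Y,0},\omega_R)=\Hom_R(R,\omega_R)\oplus\Hom_R(\omega_R,\omega_R)=\omega_R\oplus R.$$
Let $\theta\colon\OO_{Y,0}\to\omega_R$ be the projection. For $r,r'\in R$ and $w,w'\in\omega_R$, we have
$$\theta\big((r+w)(r'+w')\big)=r'w+rw'.$$
Hence $\theta$ is a free generator of the canonical module, and $Y$ is Gorenstein.

The map $Y\to S\times\C^v$ is finite and onto, which gives the codimension. Over a small open subset of $S\setminus\{0\}$, choose a generator $w$ of $\omega$. There $Y$ is given by one equation $w^2=\sum b_j\,\sigma_j(p)$, where the functions $\sigma_j:=s_j(ww)$ have no common zero. So $Y$ is smooth where $p\neq0$.

Finally, use the Euclidean gauge. The maps $(p,w,b)\mapsto(p,\lambda w,\lambda^2b)$, for $\lambda\in[0,1]$, preserve $Y_\eps$. They retract $Y_\eps\setminus\{p=0\}$ onto $S_\eps\setminus\{0\}$.
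\end{proof}

\begin{prop}\label{prop gorenstein}
There is a smoothing of a normal Gorenstein surface singularity whose Milnor fiber has fundamental group $G$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemma complement} to the map $p\colon Y\to\C^N$. By Lemma \ref{lemma cover}, the function $\Phi=\sum a_ip_i$ on the Gorenstein germ $Y\times\C^N$ has a connected Milnor fiber with fundamental group $G$. Let $X$ be a generic linear section of $Y\times\C^N$ of dimension $3$, and let $V\subset X$ be defined by $\Phi$. By Corollary \ref{cor section}, the pair $(X,\Phi)$ is admissible and $\pi_1(F(X,\Phi))\simeq G$.

The set $\{p=0\}$ has codimension $d\geqslant3$ in $Y\times\C^N$, so it meets $X$ only at the origin. By Lemma \ref{lemma complement} and Bertini's theorem, $V$ is a surface, smooth outside the origin. The linear forms defining $X$, followed by $\Phi$, are thus part of a system of parameters of a Gorenstein local ring. They form a regular sequence. It follows that $\Phi$ is not a zero divisor on $X$ and that $V$ is Gorenstein. Being Cohen--Macaulay with an isolated singularity, the surface $V$ is normal.
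\end{proof}

\section{The fundamental group of the Milnor fiber}

We can now gather the three constructions.

\begin{theorem}\label{thm main}
For a group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is finitely presented;
\item[(b)] for every large enough $n$, $G$ is the fundamental group of a Milnor fiber of $V_n\subset\C^3$;
\item[(c)] $G$ is the fundamental group of the link of a normal isolated threefold singularity in $\C^{10}$;
\item[(d)] $G$ is the fundamental group of a Milnor fiber of a reduced isolated surface singularity in $\C^{10}$.
\end{itemize}
The total space of the smoothing in (d) can be taken to be the singularity in (c). The following are also equivalent:
\begin{itemize}
\item[(e)] $G$ is finitely presented and has finite abelianization;
\item[(f)] $G$ is the fundamental group of a Milnor fiber of a normal Gorenstein surface singularity;
\item[(g)] $G$ is the fundamental group of a Milnor fiber of a normal surface singularity.
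\end{itemize}
\end{theorem}

\begin{proof}
Milnor fibers and links of isolated singularities are compact manifolds. So each of (b), (c), (d) and (g) implies (a).

Assume (a). By Lemma \ref{lemma model}, $G$ has a model of every large size. Proposition \ref{prop hypersurface} gives (b). Lemma \ref{lemma normal} and Proposition \ref{prop link} give (c). Proposition \ref{prop quadric} shows that (c) implies (d), with the same threefold.

Theorem \ref{thm Kollar} and Proposition \ref{prop gorenstein} show that (e) implies (f), and (f) clearly implies (g). Under (g), the abelianization of $G$ is finitely generated, and it has rank zero by Theorem \ref{thm GS}. This gives (e).
\end{proof}

The theorem stated in the Introduction follows.

\begin{rk}
We do not claim that $10$ is the smallest possible dimension in (c). The smallest one is at least $5$, since isolated hypersurface singularities in $\C^4$ have simply connected links \cite{Mil68}. We do not know whether the embedding dimension can be bounded in (f) or (g).
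\end{rk}

\appendix

\section{The attaching theorem on a singular space}\label{appendix Le}

We recall here Lê's argument for Theorem \ref{thm Le}.

By \cite{Hir77}, there is a complex analytic stratification of $V(f)$, with $\{0\}$ as a stratum, which satisfies Thom's condition $a_f$. This means that, at a point of a stratum, every limit of tangent spaces to the fibers of $f$ on $Y\setminus V(f)$ contains the tangent space of the stratum. A generic linear form $\ell$ has the following two properties near $0$, see \cite[Section 2]{Le77}:
\begin{itemize}
\item outside $0$, the hyperplane $H=V(\ell)$ is transverse to all the strata and to $Y\setminus V(f)$;
\item the closure $\Gamma$ of the critical locus of $(f,\ell)$ on $Y\setminus V(f)$ is a curve or is empty.
\end{itemize}
In particular $(Y\cap H,f)$ is admissible of dimension $d-1$. By the curve selection lemma, $f$ has no critical point near $0$ on $Y\setminus V(f)$, nor on $(Y\cap H)\setminus V(f)$. So $\Gamma$ meets $V(f)\cup H$ at most at the origin.

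Let $\Sigma\subset Y\setminus V(f)$ be the set of points $z$ at which the map $(\ell,\|\cdot\|^2)$, restricted to the fiber of $f$, is not a submersion to $\C\times\R$. This map is a submersion on each stratum of $V(f)$ at the points of $H\setminus\{0\}$ close to $0$. Indeed $H$ is transverse to the stratum, and small spheres are transverse to their intersection. By condition $a_f$, the closure of the subanalytic set $\Sigma$ meets $V(f)\cap H$ at most at the origin. The \L ojasiewicz inequality then gives an integer $\nu$ such that
$$\max(|f(z)|,|\ell(z)|)>\|z\|^\nu\qquad\text{for all }z\in\Sigma\text{ near }0.$$

Compute $F:=F(Y,f)$ with the gauge $\max(\|z\|,|\ell(z)|^{1/\nu})$, taking $\delta\leqslant\eps^\nu$. The function $\ell$ maps $F$ properly to the disc of radius $\eps^\nu$, and its fiber over $0$ is $F(Y\cap H,f)$. By the choice of $\nu$, it is a submersion on the part of the boundary where $\|z\|=\eps$. Its critical points are the finitely many points of $\Gamma\cap F$. For small $\delta$ they are interior points, and their critical values are nonzero.

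Outside these values, $\ell$ is a locally trivial fibration. Each critical point is an isolated critical point of a holomorphic function on a manifold of complex dimension $d-1$. By \cite{Mil68}, it contributes to $F$ as many cells of real dimension $d-1$ as its Milnor number. This proves Theorem \ref{thm Le}.

\end{document}
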